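\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title[Finite past prediction]{Finite past prediction of Gaussian processes with stationary increments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60G25; Secondary 60G15, 30H10}

\begin{abstract}
Inoue and Anh expressed the finite past predictor of a Gaussian process as a series in its MA$(\infty)$ and AR$(\infty)$ coefficients, assuming that the former is completely monotone, unbounded and regularly varying. We extend their formula, with no asymptotic assumption, to every moving-average kernel that is a renewal function. This is exactly the class in which the predictor coefficients are nonnegative. For an arbitrary purely nondeterministic process with stationary increments, we give a necessary and sufficient condition for the underlying series to represent the predictor. It fails either for all lengths of the observation interval or for at most countably many. An Abel summation of the series determines the predictor in every case.
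\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

We study a centered Gaussian process $(X(t):t\in\R)$ with stationary increments, written as a moving average
\begin{equation}\label{eq:MA}
X(t)=\int_{-\infty}^{\infty}\{g(t-s)-g(-s)\}\,dW(s)
\end{equation}
of a Brownian motion $W$, where $g=0$ on $(-\infty,0)$. The choice $g(t)=t^{H-1/2}/\Gamma(H+\frac12)$ gives fractional Brownian motion (fBm). For an interval $I$, let $M_I$ be the closed linear span of the increments of $X$ within $I$, and let $P_I$ be the orthogonal projection onto $M_I$. We may place the present at time $0$. For $L,T>0$, the problem is to find the predictor $P_{[-L,0]}X(T)$ and its error
\[
\sigma_T^2(L):=\Vert X(T)-P_{[-L,0]}X(T)\Vert^2 .
\]

Gripenberg and Norros \cite{GN} solved this problem for fBm with $H>1/2$. Inoue and Anh \cite{IA} treated $g(t)=\int_0^tc(s)ds$ under the conditions
\begin{align}
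&c(t)=\int_{(0,\infty)}e^{-ts}\nu(ds),\quad \int\frac{\nu(ds)}{1+s}<\infty,\quad \int_1^\infty c(t)^2dt<\infty,\label{eq:CM}\\
&c(0+)=\infty,\label{eq:unb}\\
&g\text{ is regularly varying at $\infty$ with index }H-\tfrac12,\quad \tfrac12<H<1.\label{eq:RV}
\end{align}
Their main results \cite[Theorems 4.10--4.12]{IA} are
\begin{align}
&P_{[-L,0]}X(T)=\int_{-L}^0\left\{\int_0^Th(s+L,u)du\right\}dX(s),\label{eq:pred}\\
&\sigma_T^2(L)=\sum_{n=0}^\infty\int_0^\infty D_n(s)^2ds,\label{eq:err}\\
&M_{[-L,0]}=M_{(-\infty,0]}\cap M_{[-L,\infty)}.\label{eq:IPF}
\end{align}
Here $h$ and $D_n$ are built explicitly from the MA$(\infty)$ coefficient $c$ and the AR$(\infty)$ coefficient $a$ (see \S\ref{sec:4}). Regular variation enters the proof through a Schur test for an integral operator.

Our first result is that \eqref{eq:pred}--\eqref{eq:IPF} hold without \eqref{eq:RV}. Condition \eqref{eq:unb} can be dropped as well, at the price of adding to \eqref{eq:pred} the boundary terms
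\begin{equation}\label{eq:bdry}
\gamma X'(0)\sum_{k=0}^\infty D_{2k}(0)+\gamma X'(-L)\sum_{k=0}^\infty D_{2k+1}(0),
\end{equation}
where $\gamma=1/c(0+)$. Complete monotonicity is not needed either. It suffices that $g$ be the renewal function of a subordinator and that the integral \eqref{eq:MA} exist (Theorems \ref{thm:finite} and \ref{thm:kernel}). No larger class has nonnegative predictor coefficients (Theorem \ref{thm:cone}). The proof replaces the Schur test by a positivity argument.

We then remove positivity. For every purely nondeterministic $X$, one can define $D_n=\Gamma^nD_0$, where $\Gamma$ is a Hankel operator. This gives meaning to \eqref{eq:err} and to a companion series for the predictor. Let $\Delta$ be the spectral density of $X$, and let $S$ be the countable set of lengths at which some $\sigma_T^2$ jumps. We prove (Theorem \ref{thm:iff}) that
\begin{equation}\label{eq:iff}
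\text{both series are valid for all $T$}\iff \text{$\Delta$ is locally rigid and }L\notin S.
\end{equation}
Local rigidity is defined in \S\ref{subsec:range} and does not involve $L$. Each of the two conditions on the right can fail while the other holds. Finally, we show that both obstructions can be circumvented. Damp $c$ and $a$ by $e^{-\eta t}$, sum the series, and let $\eta\downarrow0$. This yields the predictor and its error for \emph{every} purely nondeterministic process and every $L\notin S$, and a left limit in $L$ covers $L\in S$ (Theorem \ref{thm:abel}).

The alternating projection scheme used here is that of \cite{AIK,IA0,IA}. For stationary processes in continuous time, related uses of half-line projections and Hankel operators appear in Seghier \cite{Se} and Hayashi \cite{Ha}. Local integrability of $1/\Delta$, as a sufficient condition for identifying the intersection of past and future, goes back to Levinson and McKean \cite{LM}; see also Dym \cite{Dy}. Dym and McKean \cite{DM} approach finite past prediction through de Branges spaces, and their ``gaps'' correspond to the points of $S$. In discrete time, the analogue of \eqref{eq:IPF} is equivalent to complete nondeterminism \cite{IK,IKP}, hence to a rigidity property \cite{BJH}, which Kapustin \cite{Ka} showed to be local. The discrete-time equivalence is proved using the finite dimension of the observed space, and that argument is not available for \eqref{eq:iff}.

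Two limitations should be noted. Outside the renewal class, our predictor is a series of Wiener integrals, not a pointwise kernel. Also, we reduce local rigidity to an elementary test only when the zeros of $\Delta$ have finite order (Proposition \ref{prop:test}).

Section \ref{sec:2} contains preliminaries and examples. Sections \ref{sec:3} and \ref{sec:4} give the infinite and finite past formulas for renewal functions, and \S\ref{sec:5} treats general processes.

\section{Basic properties and examples}\label{sec:2}

Put $e_{r,t}(z):=\int_r^te^{izs}ds$ and $\hat k(\xi):=\int e^{i\xi s}k(s)ds$. Throughout, $X$ is a real centered Gaussian process with $X(0)=0$ and
\[
E[X(t)X(r)]=\frac1{2\pi}\int_{\R} e_{0,t}(\xi)\overline{e_{0,r}(\xi)}\Delta(\xi)d\xi,
\]
where $\Delta\ge0$ is even and
\begin{equation}\label{eq:PND}
\int_\R\frac{\Delta(\xi)}{1+\xi^2}d\xi<\infty,\qquad \int_\R\frac{\log\Delta(\xi)}{1+\xi^2}d\xi>-\infty .
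\end{equation}
This is the spectral form of pure nondeterminism. We complexify $M:=M_\R$ when convenient. The map $X(t)-X(r)\mapsto e_{r,t}$ extends to an isometry of $M$ into $L^2(\Delta):=L^2(\Delta\,d\xi/2\pi)$. We call the image of $Y\in M$ its \emph{transfer function}.

We write $H^p_\pm$ and $N_\pm$ for the Hardy and Smirnov classes of the upper and lower half-planes, and identify their members with boundary functions. Recall that $N_\pm\cap L^p(\R)=H^p_\pm$, that the outer functions are the invertible elements of $N_+$, and that a holomorphic function with positive real part is outer (see \cite{RR}). Let $F$ be the outer function with $|F|^2=\Delta$ on $\R$ and $F(iy)>0$. Then $F/(z+i)\in H^2_+$, and $\overline{F(\xi)}=F(-\xi)$ on $\R$.

\begin{lem}\label{lem:half}
The transfer functions of $M_{[t,\infty)}$ and $M_{(-\infty,t]}$ form the spaces $e^{it\xi}H^2_+/F$ and $e^{it\xi}H^2_-/\bar F$, respectively.
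\end{lem}

\begin{proof}
The closed span of $\{e_{r,u}F:0\le r<u\}$ lies in $H^2_+$ and is invariant under multiplication by $e^{is\xi}$, $s\ge0$. It contains the outer function $F/(1-i\xi)=\int_0^\infty e^{-u}e_{0,u}F\,du$. By the Beurling--Lax theorem, it equals $H^2_+$. Now translate and reflect.
\end{proof}

In particular, the isometry is onto. We can therefore define Brownian motions $W$ and $W^*$ by letting $\int k\,dW$ and $\int k\,dW^*$ have the transfer functions $\hat k/\bar F$ and $\hat k/F$, for $k\in L^2(\R)$. Then \eqref{eq:MA} holds, with $g$ determined by
\[
F(z)=-iz\int_0^\infty e^{izt}g(t)dt,\qquad \Im z>0,
\]
and Lemma \ref{lem:half} gives
\begin{equation}\label{eq:canon}
P_{(-\infty,t]}\int_\R k\,dW=\int_{-\infty}^tk\,dW .
\end{equation}

Let $\theta=\theta_L$ be the unitary involution of $M$ that acts on transfer functions by $f(\xi)\mapsto e^{-iL\xi}f(-\xi)$. It reverses time about $-L/2$:
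\[
\theta\{X(t)-X(r)\}=X(-L-r)-X(-L-t),\qquad \theta\int k\,dW=\int k(-L-s)dW^*(s).
\]

\begin{defn}
We call $g$ a \emph{renewal function} if $g(t)=U([0,t])$ for a measure $U$ on $[0,\infty)$ whose Laplace transform is $1/\phi$, where
\begin{equation}\label{eq:phi}
\phi(\lambda)=\kappa+\gamma\lambda+\int_{(0,\infty)}(1-e^{-\lambda y})\Pi(dy)
\end{equation}
is a nonzero Bernstein function. Here $\kappa,\gamma\ge0$ and $\Pi$ is a measure with $\int\min(1,y)\Pi(dy)<\infty$. Whenever $g$ is a renewal function, we assume that $g(1-\cdot)-g(-\cdot)\in L^2(\R)$, which is necessary for \eqref{eq:MA} to make sense.
\end{defn}

\begin{lem}\label{lem:renewal}
If $g$ is a renewal function, then \eqref{eq:MA} defines a process of the above type, with the same $W$ and with $F(z)=1/\phi(-iz)$. Moreover, $1/\Delta(\xi)\le C(1+\xi^2)$.
\end{lem}

\begin{proof}
The function $F(z):=1/\phi(-iz)$ has positive real part, so it is outer. Next, $F(z)/(1-iz)$ is the Fourier--Laplace transform of
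\[
\int_{[0,t]}e^{x-t}U(dx)\le\sum_{n\ge0}e^{-n}\{g(t-n)-g(t-n-1)\}\in L^2(dt).
\]
Thus $F/(z+i)\in H^2_+$, and $\Delta:=|F|^2$ satisfies \eqref{eq:PND}. The integrand in \eqref{eq:MA} has Fourier transform $e_{0,t}\bar F$, which proves the first assertion. The second follows from $|1-e^{i\xi y}|\le\min(2,|\xi|y)$.
\end{proof}

\begin{exmp}\label{ex:CM}
Let $c\not\equiv0$ satisfy \eqref{eq:CM}. Its Laplace transform is a Stieltjes function. The reciprocal of a nonzero Stieltjes function has the form \eqref{eq:phi} with $\Pi(dy)=a(y)dy$ and $a$ completely monotone \cite[Theorem 7.3]{SSV}. Hence $g$ is a renewal function, with $\gamma=1/c(0+)$ and $\kappa=1/g(\infty)$. Since $c(t+1)\le g(t+1)-g(t)\le c(t)$, the last condition in \eqref{eq:CM} says exactly that \eqref{eq:MA} exists.

The following cases satisfy \eqref{eq:CM} and \eqref{eq:unb} but not \eqref{eq:RV}, for $1/2<p<1$:
\[
\frac{t^{-1/2}}{\log(e+t)},\qquad t^{-p}(1+t)^{p-1},\qquad t^{-p}e^{-t},\qquad \sum_{n\in\mathbf Z}2^{np}e^{-2^nt}.
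\]
The first two correspond to the endpoints $H=1$ and $H=1/2$. The third has short memory. The fourth has long memory but is not regularly varying.
\end{exmp}

\begin{exmp}
Take any $\phi$ as in \eqref{eq:phi} with $\kappa>0$. Then $U$ is finite, so \eqref{eq:MA} exists. In general $U$ need not have a monotone density, or any density: $\phi(\lambda)=1-\frac12e^{-\lambda}$ gives $U=\sum_{n\ge0}2^{-n}\delta_n$.
\end{exmp}

\section{Infinite past prediction problems}\label{sec:3}

Except in Theorem \ref{thm:cone}, $g$ is a renewal function in this section.

\subsection{MA and AR coefficients}

The measures $U$ and $\Pi$ serve as MA$(\infty)$ and AR$(\infty)$ coefficients. We denote their densities, when these exist, by $c$ and $a$. With $\alpha(x):=\kappa+\Pi((x,\infty))$, we have
\[
\frac{\phi(\lambda)}{\lambda}=\gamma+\int_0^\infty e^{-\lambda x}\alpha(x)dx .
\]
So, under \eqref{eq:CM}--\eqref{eq:RV}, $a=-\alpha'$ is the AR$(\infty)$ coefficient of \cite{IA}. The identity also shows that $U*(\gamma\delta_0+\alpha\,dx)$ is Lebesgue measure on $[0,\infty)$. Hence, if $\gamma>0$, the density $c$ exists. If $\gamma=0$, every term carrying the factor $\gamma$ is to be read as $0$.

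For a Borel function $f:\R\to[0,\infty]$, put
\[
Jf(s):=\int_{[0,\infty)}f(s+x)U(dx),\qquad Bf(t):=\int_{(t,\infty)}Jf(y-t)\Pi(dy),
\]
where $s\in\R$ and $t>0$. If $c$ and $a$ exist, then
\begin{equation}\label{eq:b}
Bf(t)=\int_0^\infty b(t,s)f(s)ds,\qquad b(t,s):=\int_0^sc(u)a(t+s-u)du .
\end{equation}
The next identity is the first passage decomposition of a subordinator (cf.\ \cite[Chapter III]{Be}). We give an analytic proof.

\begin{lem}\label{lem:passage}
Suppose that $f\ge0$ vanishes on $(-\infty,0]$ and $Jf\in L^2(\R)$. Then, for a.e.\ $t>0$,
\begin{equation}\label{eq:passage}
Jf(-t)=\int_{[0,t)}Bf(t-x)U(dx)+\gamma Jf(0)\,c(t).
\end{equation}
\end{lem}

\begin{proof}
Fix $\lambda>0$. By Tonelli's theorem, the Laplace transforms at $\lambda$ of the two sides are the integrals of $f$ against two positive measures on $(0,\infty)$. We test these measures on $f(r)=e^{-qr}\one_{(0,\infty)}(r)$, where $q>0$ and $q\ne\lambda$. The left side gives
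\[
\int\frac{e^{-\lambda x}-e^{-qx}}{q-\lambda}U(dx)=\frac{\phi(q)-\phi(\lambda)}{(q-\lambda)\phi(q)\phi(\lambda)} .
\]
Since $Jf(v)=e^{-qv}/\phi(q)$ for $v>0$, and $\gamma Jf(0)=\gamma/\phi(q)$, the right side gives
\[
\frac1{\phi(\lambda)\phi(q)}\left\{\int\frac{e^{-\lambda y}-e^{-qy}}{q-\lambda}\Pi(dy)+\gamma\right\},
\]
which is the same number. So the two measures coincide. For $f$ as in the lemma, the two sides of \eqref{eq:passage} therefore have the same finite Laplace transform.
\end{proof}

Suppose $\gamma>0$. Taking $f=\one_{(0,T]}$ with $g(T)>0$ in \eqref{eq:passage}, we find that $c\in L^2$. Thus $X$ has the mean-square derivative $X'(t)=\int_{-\infty}^tc(t-s)dW(s)$. As a limit of one-sided difference quotients, $X'(t)$ lies in $M_I$ for every nondegenerate closed interval $I\ni t$. Also, $\theta X'(t)=X'(-L-t)$.

\subsection{Stochastic integrals}

Let $\cH$ be the cone of Borel functions $f\ge0$ with $Jf\in L^2(\R)$. For $f\in\cH$, we set
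\[
\int f\,dX:=\int_\R Jf\,dW .
\]
This agrees with the integral of \cite{IA}, and it gives $X(t)-X(r)$ for $f=\one_{(r,t]}$. Each $f\in\cH$ is locally integrable, because $\int_{r-u}^tJf\ge g(u)\int_r^tf$ for $u>0$. The formulas below extend by linearity to signed $f$ with $|f|\in\cH$.

\begin{prop}\label{prop:int}
Let $f\in\cH$ vanish outside an interval $I$. Then $\int f\,dX$ is a limit of linear combinations, with nonnegative coefficients, of increments $X(t)-X(r)$ with $r<t$ in $I$. Moreover, $f(-L-\cdot)\in\cH$ and $\theta\int f\,dX=\int f(-L-s)dX(s)$.
\end{prop}

\begin{proof}
This is clear for step functions. Suppose that $f$ is bounded and vanishes outside $[r,t]\subset I$. Choose step functions $0\le f_n\le C\one_{[r,t]}$ converging to $f$ a.e. By Fubini's theorem and dominated convergence, $Jf_n\to Jf$ a.e. Since $Jf_n\le CJ\one_{[r,t]}\in L^2$, the convergence holds in $L^2$. The same applies to the reflected functions, so the assertions hold for $f$. A general $f$ is an increasing limit of such functions. We conclude by monotone convergence, using that $\theta$ is isometric.
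\end{proof}

\subsection{Infinite past prediction formulas}

\begin{thm}\label{thm:infinite}
Let $f\in\cH$ vanish on $(-\infty,0]$. Then $\one_{(-\infty,0)}Bf(-\cdot)\in\cH$, $\gamma Jf(0)<\infty$, and
\[
P_{(-\infty,0]}\int f\,dX=\int_{-\infty}^0Bf(-s)dX(s)+\gamma Jf(0)X'(0).
\]
\end{thm}

\begin{proof}
By \eqref{eq:canon}, the left side is $\int_{-\infty}^0Jf\,dW$. The two terms on the right of \eqref{eq:passage} are nonnegative, so both lie in $L^2(0,\infty)$. With $t=-s$, they are the $W$-integrands of the two terms in the assertion.
\end{proof}

Nonnegativity of the predictor coefficients characterizes our class.

\begin{thm}\label{thm:cone}
Let $X$ be any process satisfying \eqref{eq:PND}. Let $\mathcal C$ be the closed convex cone generated by $\{X(t)-X(r):r<t\le0\}$. Then $P_{(-\infty,0]}X(T)\in\mathcal C$ for all $T>0$ if and only if $g$ is a.e.\ equal to a renewal function.
\end{thm}

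\begin{proof}
Sufficiency follows from Theorem \ref{thm:infinite} and Proposition \ref{prop:int}.

For necessity, note that evaluation at $-i\lambda$, $\lambda>0$, is continuous on $H^2_-/\bar F$. Also, $e_{r,t}(-i\lambda)$ is completely monotone in $\lambda$ for $r<t\le0$. Hence $f(-i\lambda)$ is completely monotone whenever $f$ is the transfer function of an element of $\mathcal C$.

For $q>0$, the variable $\int_0^\infty qe^{-qT}X(T)dT$ has transfer function $1/(q-i\xi)$, and its predictor lies in $\mathcal C$. The projection of $F(-\xi)/(q-i\xi)$ onto $H^2_-$ is $\{F(-\xi)-F(iq)\}/(q-i\xi)$. So, with $\phi(\lambda):=1/F(i\lambda)>0$, the transfer function of this predictor takes at $-i\lambda$ the value
\[
\frac{\phi(q)-\phi(\lambda)}{\phi(q)(q-\lambda)}=\frac1{\phi(q)}\int_0^1\phi'(q+u(\lambda-q))du .
\]
Differentiating $n$ times at $\lambda=q$ gives $(-1)^n\phi^{(n+1)}(q)\ge0$ for all $n\ge0$ and $q>0$. Thus $\phi$ is a Bernstein function.
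\end{proof}

Since $P_{[-L,0]}\to P_{(-\infty,0]}$ strongly as $L\to\infty$, the finite past predictors can all lie in $\mathcal C$ only if $g$ is a renewal function.

\section{Finite past prediction problems}\label{sec:4}

Fix $L>0$.

\subsection{Alternating projections to the past and future}

In this subsection, $X$ is any process satisfying \eqref{eq:PND}. Let $P_n$ be $P_{(-\infty,0]}$ for odd $n$ and $P_{[-L,\infty)}$ for even $n$, so that $P_{n+1}=\theta^nP_1\theta^n$. Write $P_n^\perp:=1-P_n$. By von Neumann's theorem \cite[Theorem 9.20]{Po}, $P_n\cdots P_1$ converges strongly to the projection $Q$ onto $M_{(-\infty,0]}\cap M_{[-L,\infty)}$.

Define a Hankel contraction $\Gamma$ on $L^2(0,\infty)$ by
\begin{equation}\label{eq:Gamma}
\Gamma D(v):=-\frac1{2\pi}\int_\R e^{i(L+v)\xi}\,\frac{F(\xi)}{\overline{F(\xi)}}\,\hat D(\xi)d\xi,\qquad v>0,
\end{equation}
in the Plancherel sense. The $W$-integrand of $\theta\int_0^\infty D\,dW$ has Fourier transform $e^{-iL\xi}\hat D(-\xi)\bar F/F$. So \eqref{eq:canon} gives
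\begin{equation}\label{eq:step}
P_1^\perp\theta\int_0^\infty D\,dW=-\int_0^\infty\Gamma D\,dW .
\end{equation}
For $Z=\int k\,dW\in M_{[0,\infty)}$, put $D_0:=k|_{(0,\infty)}$, $D_n:=\Gamma^nD_0$, and
\[
V_n:=\theta^n\int_0^\infty D_n\,dW=
\begin{cases}
\int_0^\infty D_n(s)dW(s),&n\text{ even},\\
\int_{-\infty}^{-L}D_n(-L-s)dW^*(s),&n\text{ odd}.
\end{cases}
\]

\begin{prop}\label{prop:alt}
We have $P_{n+1}^\perp P_n\cdots P_1Z=V_n$ for $n\ge0$, and
\[
Z-QZ=\sum_{n=0}^\infty V_n,\qquad \Vert Z-QZ\Vert^2=\sum_{n=0}^\infty\int_0^\infty D_n(s)^2ds .
\]
\end{prop}

\begin{proof}
Let $Z_0:=Z$ and $Z_n:=P_nZ_{n-1}$. The case $n=0$ is \eqref{eq:canon}. For $n\ge1$, $Z_{n-1}$ lies in the range of $P_{n+1}$, and $Z_n=Z_{n-1}-V_{n-1}$ by induction. Hence, by \eqref{eq:step},
\[
P_{n+1}^\perp Z_n=-P_{n+1}^\perp V_{n-1}=-\theta^nP_1^\perp\theta\int_0^\infty D_{n-1}dW=V_n .
\]
Now sum the identities $Z_n-Z_{n+1}=V_n$ and $\Vert Z_n\Vert^2-\Vert Z_{n+1}\Vert^2=\Vert V_n\Vert^2$.
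\end{proof}

For $Z=X(T)$ we have $D_0(s)=g(T-s)$. The general form of \eqref{eq:pred} is then
\begin{equation}\label{eq:gen}
P_{[-L,0]}X(T)=X(T)-\sum_{n=0}^\infty V_n .
\end{equation}

\begin{prop}\label{prop:equiv}
The following are equivalent: \eqref{eq:gen} holds for all $T>0$; \eqref{eq:err} holds for all $T>0$; \eqref{eq:IPF} holds.
\end{prop}

\begin{proof}
The range of $Q$ contains $M_{[-L,0]}$. So, by Proposition \ref{prop:alt}, each of \eqref{eq:gen} and \eqref{eq:err} says that $QX(T)=P_{[-L,0]}X(T)$, which follows from \eqref{eq:IPF}. Conversely, suppose that this equality holds for all $T>0$. Let $Y$ be in the range of $Q$ and orthogonal to $M_{[-L,0]}$. Then $Y$ is orthogonal to every $X(T)$, $T>0$, hence to $M_{[-L,\infty)}$. But $Y\in M_{[-L,\infty)}$, so $Y=0$.
\end{proof}

\subsection{Finite past prediction formulas}

Now let $g$ be a renewal function. Let $f\in\cH$ vanish on $(-\infty,0]$, and put $Z:=\int f\,dX$. Starting from $f_0:=f$, define
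\[
p_n:=Bf_{n-1},\qquad f_n(t):=p_n(L+t)\one_{(0,\infty)}(t),\qquad n\ge1 .
\]

\begin{prop}\label{prop:split}
Each $f_n$ belongs to $\cH$, and $D_n=Jf_n$ a.e.\ on $(0,\infty)$. Moreover,
\begin{equation}\label{eq:split}
P_n\cdots P_1Z=\sum_{k=1}^nG_k+\epsilon_n,\qquad \epsilon_n:=\theta^n\int f_n\,dX,
\end{equation}
where
\[
G_k:=\begin{cases}
\int_{-L}^0p_k(-s)dX(s)+\gamma Jf_{k-1}(0)X'(0),&k\text{ odd},\\
\int_{-L}^0p_k(s+L)dX(s)+\gamma Jf_{k-1}(0)X'(-L),&k\text{ even}.
\end{cases}
\]
\end{prop}

\begin{proof}
We use induction, starting from $\epsilon_0=Z$. By Theorem \ref{thm:infinite},
\[
P_n\epsilon_{n-1}=\theta^{n-1}\left\{\int_{-\infty}^0p_n(-s)dX(s)+\gamma Jf_{n-1}(0)X'(0)\right\}.
\]
Split the integral at $-L$. By Proposition \ref{prop:int}, $f_n\in\cH$, and the part over $(-\infty,-L)$ is $\theta\int f_n\,dX$. Thus $P_n\epsilon_{n-1}=G_n+\epsilon_n$. Each $G_k$ lies in $M_{[-L,0]}$ and so is fixed by every $P_n$. This gives \eqref{eq:split}. Finally, $V_n=P_{n+1}^\perp\epsilon_n=\theta^n\int_0^\infty Jf_n\,dW$.
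\end{proof}

From now on we use the version $D_n=Jf_n$ on $[0,\infty)$. The following lemma replaces \cite[Theorem 4.8 and Lemma 4.9]{IA}.

\begin{lem}\label{lem:key}
The series $\sum_kG_k$ converges in $M$, and $\epsilon_n\to0$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:int}, every term on the right of \eqref{eq:split} has a nonnegative $W$-integrand. The left side has norm at most $\Vert Z\Vert$. So the $W$-integrands of the partial sums $\sum_{k\le n}G_k$ increase and are bounded in $L^2$. Hence they converge in $L^2$.

The left side of \eqref{eq:split} also converges in norm, by von Neumann's theorem. Therefore $\epsilon_n$ converges to some $\epsilon$. Now $\epsilon_n$ lies in $M_{(-\infty,-L]}$ for odd $n$ and in $M_{[0,\infty)}$ for even $n$. Thus $\epsilon$ lies in both spaces.

By Lemma \ref{lem:renewal}, $L^2(\Delta)$ embeds continuously in the tempered distributions. So each $Y\in M$ is determined by the distribution $\mu_Y$ whose Fourier transform is the transfer function of $Y$, and $Y\mapsto\mu_Y$ is continuous. For $Y=X(t)-X(r)$ we have $\mu_Y=\one_{(r,t]}$. Hence $\operatorname{supp}\mu_Y\subset I$ whenever $I$ is closed and $Y\in M_I$. The support of $\mu_\epsilon$ is thus contained in $(-\infty,-L]\cap[0,\infty)=\emptyset$, and $\epsilon=0$.
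\end{proof}

\begin{thm}\label{thm:finite}
Let $g$ be a renewal function and $L>0$. Then \eqref{eq:IPF} holds. For $f\in\cH$ vanishing on $(-\infty,0]$, the function
\[
h_f(s):=\one_{(-L,0)}(s)\sum_{k=1}^\infty\{p_{2k-1}(-s)+p_{2k}(s+L)\}
\]
belongs to $\cH$, the sum $\gamma\sum_nD_n(0)$ is finite, and
\begin{align*}
&P_{[-L,0]}\int f\,dX=\int h_f\,dX+\gamma X'(0)\sum_{k=0}^\infty D_{2k}(0)+\gamma X'(-L)\sum_{k=0}^\infty D_{2k+1}(0),\\
&\left\Vert(1-P_{[-L,0]})\int f\,dX\right\Vert^2=\sum_{n=0}^\infty\int_0^\infty D_n(s)^2ds .
\end{align*}
\end{thm}

\begin{proof}
By Lemma \ref{lem:key}, $QZ=\sum_kG_k\in M_{[-L,0]}$. Hence $QZ=P_{[-L,0]}Z$. Monotone convergence of the $W$-integrands gives the finiteness assertions and the first formula. Proposition \ref{prop:alt} gives the second. Taking $f=\one_{(0,T]}$ and applying Proposition \ref{prop:equiv}, we get \eqref{eq:IPF}.
\end{proof}

When $c$ and $a$ exist, we follow \cite{IA} in defining $b_1:=b$ and
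\begin{align*}
b_n(t,s)&:=\int_0^\infty b(t,u)b_{n-1}(L+u,s)du,\qquad n\ge2,\\
h(s,u)&:=\sum_{k=1}^\infty\{b_{2k-1}(L-s,u)+b_{2k}(s,u)\}.
\end{align*}

\begin{thm}\label{thm:kernel}
Let $g$ be a renewal function for which $c$ and $a$ exist, and let $L,T>0$. Put $D_0(s)=g(T-s)$ and
\[
D_n(s)=\int_0^\infty c(u)\int_0^Tb_n(L+u+s,\tau)d\tau\,du,\qquad n\ge1 .
\]
Then \eqref{eq:err} holds, and \eqref{eq:pred} holds with \eqref{eq:bdry} added to its right side. In particular, \eqref{eq:pred}--\eqref{eq:IPF} hold as they stand under \eqref{eq:CM} and \eqref{eq:unb} alone.
\end{thm}

\begin{proof}
For $f=\one_{(0,T]}$, \eqref{eq:b} gives $p_n(t)=\int_0^Tb_n(t,\tau)d\tau$. Apply Theorem \ref{thm:finite} and Example \ref{ex:CM}.
\end{proof}

\section{General purely nondeterministic processes}\label{sec:5}

In this section we assume only \eqref{eq:PND}.

\subsection{Entire transfer functions}

For $L\ge0$, let $\cZ_L$ and $\cK_L$ be the spaces of transfer functions of $M_{[-L,0]}$ and $M_{(-\infty,0]}\cap M_{[-L,\infty)}$. Since $F$ is outer, Lemma \ref{lem:half} gives
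\begin{equation}\label{eq:K}
\cK_L=\{f\in L^2(\Delta):\ e^{iL\xi}f\in N_+,\ f\in N_-\}.
\end{equation}
Each $f\in\cK_L$ thus extends holomorphically to $\mathbf C\setminus\R$. Let $\cE_L$ consist of those $f\in\cK_L$ for which this extension is the restriction of an entire function. We write $\cK_L(F)$ and $\cE_L(F)$ when $F$ varies.

For $\eta\ge0$, put $F_\eta(z):=F(z+i\eta)$. This is again an outer function whose squared modulus satisfies \eqref{eq:PND}. Also, $F_\eta/(z+i)\to F/(z+i)$ in $H^2_+$ as $\eta\downarrow0$.

\begin{lem}\label{lem:compact}
Let $\eta_n\ge0$ tend to $0$, and let $f_n\in\cE_L(F_{\eta_n})$ satisfy $\Vert f_nF_{\eta_n}\Vert_{L^2(\R)}\le1$. Then, along a subsequence, $f_n\bar F_{\eta_n}$ converges weakly in $L^2(\R)$ to $f\bar F$ for some $f\in\cE_L(F)$. In particular, $\cE_L$ is closed.
\end{lem}

\begin{proof}
The functions $e^{iLz}f_n(z)F_{\eta_n}(z)$ and $f_n(z)F_{\eta_n}(-z)$ lie in the unit balls of $H^2_+$ and $H^2_-$. Hence
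\[
|f_n(x+iy)|\le\frac{e^{L|y|}}{|y|^{1/2}\,|F(x+i|y|+i\eta_n)|},\qquad y\neq0 .
\]
Since $\log|F|$ is the Poisson integral of $\frac12\log\Delta$, for each $R>0$ we have
\[
\sup_{0<y\le R}\int_{-R}^R\bigl|\log|F(x+iy)|\bigr|dx\le C_R\int_\R\frac{|\log\Delta(\xi)|}{1+\xi^2}d\xi<\infty .
\]
So the area integrals of $\log^+|f_n|$ over any disc are bounded in $n$. By subharmonicity, $(f_n)$ is locally bounded. A subsequence therefore converges locally uniformly to an entire function $f$. A bounded sequence in $H^2_\pm$ that converges pointwise converges weakly. Thus $e^{iLz}fF\in H^2_+$ and $f(z)F(-z)\in H^2_-$, and the asserted weak convergence holds. Taking $\eta_n=0$ shows that $\cE_L$ is closed.
\end{proof}

For integrable $\Delta$, the next lemma is classical (see \cite{LM,DM}). We include a proof under \eqref{eq:PND}, by an argument of de Branges \cite{dB}. It uses Krein's theorem \cite[Chapter 6]{RR}: a nonzero entire function $\Phi$ of bounded type in both half-planes has exponential type equal to the larger of the two numbers $\limsup_{y\to\infty}y^{-1}\log|\Phi(\pm iy)|$.

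\begin{lem}\label{lem:germ}
For $L\ge0$, $\cE_L=\bigcap_{L'>L}\cZ_{L'}$.
\end{lem}

\begin{proof}
The closed space $\cE_{L'}$ contains the generators of $\cZ_{L'}$, and $\bigcap_{L'>L}\cE_{L'}=\cE_L$. This gives one inclusion.

For the other, let $f\in\cE_L$ and $0<\delta<L'-L$, and put $u(z):=e^{-i\delta z}f(z)$. It suffices to prove $u\in\cZ_{L'}$, since we may then let $\delta\downarrow0$. Let $k\in L^2(\Delta)$ be orthogonal to $\cZ_{L'}$, and put $m:=\bar k\Delta$. Then $um$ and $m/(1+|\xi|)$ are integrable. Define $\Psi(z):=\int m(\xi)(\xi-z)^{-1}d\xi$ for $z\notin\R$.

As a function of $\xi$, $(1-e^{-iL'(\xi-z)})/(\xi-z)=i\int_{-L'}^0e^{is(\xi-z)}ds$ lies in $\cZ_{L'}$. Hence
\[
\Psi(z)=e^{iL'z}\int\frac{e^{-iL'\xi}m(\xi)}{\xi-z}d\xi .
\]
So $\Psi(iy)=O(e^{-L'y})$ and $\Psi(-iy)=O(1)$ as $y\to\infty$. Since $F$ is outer, $\log F(iy)=o(y)$. Therefore $|u(iy)|\le e^{(L+\delta+o(1))y}$ and $|u(-iy)|\le e^{(-\delta+o(1))y}$. It follows that $u\Psi$ decays exponentially along both halves of the imaginary axis.

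The entire function
\[
\Phi(z):=\int\frac{u(\xi)-u(z)}{\xi-z}m(\xi)d\xi=\int\frac{u(\xi)m(\xi)}{\xi-z}d\xi-u(z)\Psi(z)
\]
is of bounded type in both half-planes, and it tends to $0$ along the imaginary axis. By Krein's theorem it has zero exponential type, so $\Phi=0$ by the Phragm\'en--Lindel\"of principle. Thus $\int um\,d\xi=-\lim_{y\to\infty}iy\,u(iy)\Psi(iy)=0$.
\end{proof}

We define
\[
S:=\{L>0:\cE_L\ne\cZ_L\}.
\]
By Lemma \ref{lem:germ}, the spaces $\cE_L\ominus\cZ_L$ are mutually orthogonal, so $S$ is countable. By mean-square continuity, $P_{[-L,0]}$ is strongly left continuous in $L$. Lemma \ref{lem:germ} and the argument for Proposition \ref{prop:equiv} then show that $L\in S$ if and only if $\sigma_T^2$ jumps at $L$ for some $T>0$.

\subsection{The range of validity of the prediction formulas}\label{subsec:range}

For $R>0$, let $F^R$ be the outer function associated with $\Delta+\one_{\{|\xi|>R\}}$. This is the spectral density obtained by adding independent high-frequency noise to $X$.

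\begin{defn}
We call $\Delta$ \emph{locally rigid} if $\cK_0(F^R)=\{0\}$ for every $R>0$.
\end{defn}

The name comes from the following equivalent form, which we shall not need. By \cite{BJH} and the Cayley transform, $\cK_0(F^R)=\{0\}$ if and only if $(F^R)^2/(z+i)^2$ is \emph{rigid}, that is, determined in $H^1_+$ by its argument up to a positive factor.

We shall use twice the observation that
\begin{equation}\label{eq:obs}
\text{an entire function in $\cK_0(F^R)$ vanishes identically.}
\end{equation}
Indeed, such a function lies in $L^2(\R)\cap N_+\cap N_-=H^2_+\cap H^2_-$.

The next lemma cuts a singularity out of $f\in\cK_L$ and at the same time removes the exponential growth. For localization on the circle, compare \cite{Ka}.

\begin{lem}\label{lem:local}
If $\Delta$ is locally rigid, then $\cK_L=\cE_L$ for all $L\ge0$.
\end{lem}

\begin{proof}
Let $f\in\cK_L$ and $x_0\in\R$. Choose $x_1<x_0<x_2$ such that $f$ has finite nontangential limits at $x_1$ and $x_2$ from both half-planes. Put
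\[
\Omega:=(x_1,x_2)\times(-1,1),\qquad u(z):=(z-x_1)(z-x_2)f(z),
\]
with $u(x_1)=u(x_2)=0$. Cauchy's estimate gives $f'(x_j+iy)=O(1/|y|)$ as $y\to0$. Hence $u$ is Lipschitz on $\partial\Omega$. Define
\[
\Psi(z):=\frac1{2\pi i}\oint_{\partial\Omega}\frac{u(\zeta)}{\zeta-z}d\zeta,\qquad z\notin\partial\Omega .
\]
If $\zeta_0\in\partial\Omega$ is nearest to $z$, then $|\zeta-\zeta_0|\le2|\zeta-z|$ on $\partial\Omega$. Subtracting $u(\zeta_0)$ from $u(\zeta)$ shows that $\Psi$ is bounded. Thus $|\Psi(z)|\le C/(1+|z|)$.

Set $\tilde f:=u\one_\Omega-\Psi$. By deformation of the contour, $\tilde f$ continues holomorphically across $\partial\Omega\setminus\R$. Its boundary values on $\R$ from above and below agree a.e., and
\[
|\tilde f(z)|\le\frac{C}{1+|z|}+C|f(z)|\one_\Omega(z).
\]
We know that $F/(z+i)$ and $e^{iLz}fF$ belong to $H^2_+$. So this bound shows that the $L^2$ norms of $\tilde fF$ on horizontal lines in the upper half-plane are bounded, that is, $\tilde fF\in H^2_+$. Likewise $\tilde f(z)F(-z)\in H^2_-$. Thus $\tilde f\in\cK_0(F)$.

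For $R>\max(|x_1|,|x_2|)$, $\tilde f$ is square integrable on $\{|\xi|>R\}$. So $\tilde f\in\cK_0(F^R)=\{0\}$ by \eqref{eq:K}. Hence $u=\Psi$ in $\Omega\setminus\R$, and $f$ continues holomorphically across $x_0$. Since $x_0$ was arbitrary, $f$ is entire.
\end{proof}

\begin{thm}\label{thm:iff}
Assume \eqref{eq:PND}.
\begin{itemize}
\item[(a)] If $\Delta$ is locally rigid, then for every $L\ge0$
\[
M_{(-\infty,0]}\cap M_{[-L,\infty)}=\bigcap_{L'>L}M_{[-L',0]},
\]
and, for all $L,T>0$, the series in \eqref{eq:err} has sum $\sigma_T^2(L+)$.
\item[(b)] If $\Delta$ is not locally rigid, then the equality of spaces in \textup{(a)} fails for every $L\ge0$.
\item[(c)] Let $L>0$. Each of the three statements in Proposition \ref{prop:equiv} holds if and only if $\Delta$ is locally rigid and $L\notin S$.
\end{itemize}
\end{thm}

\begin{proof}
Part (a) follows from Lemmas \ref{lem:germ} and \ref{lem:local} and Proposition \ref{prop:alt}. For (b), suppose that $\cK_L=\cE_L$ for some $L\ge0$. By \eqref{eq:K}, $\cK_0(F^R)\subset\cK_0(F)\subset\cK_L$. So every member of $\cK_0(F^R)$ is entire, and $\Delta$ is locally rigid by \eqref{eq:obs}. Part (c) follows from (a) and (b), because $\cZ_L\subset\cE_L\subset\cK_L$.
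\end{proof}

For the usual models, both conditions are easy to check.

\begin{prop}\label{prop:test}
\textup{(a)} Suppose that for each $x\in\R$ there is an $N\ge0$ such that $|\xi-x|^N/\Delta(\xi)$ is integrable near $x$. Then $\Delta$ is locally rigid if and only if
\begin{equation}\label{eq:test}
\int_{x-1}^{x+1}\frac{\Delta(\xi)}{(\xi-x)^2}d\xi=\infty\qquad\text{for all }x\in\R .
\end{equation}
In particular, $\Delta$ is locally rigid if $1/\Delta$ is locally integrable.

\textup{(b)} If $\Delta(\rho\xi)\le C\Delta(\xi)$ for $1\le\rho\le2$ and all large $|\xi|$, then $S=\emptyset$.
\end{prop}

\begin{proof}
(a) If \eqref{eq:test} fails at $x$, then $1/(\xi-x)\in\cK_0(F^R)$ for $R>|x|$. Conversely, assume \eqref{eq:test} and let $f\in\cK_0(F^R)$. By compactness, there is a nonzero polynomial $p$ with real zeros such that $|p|^2/\Delta$ is integrable on $[-R,R]$. By the Schwarz inequality, $pf/(\xi\pm i)^n$ is integrable for large $n$, so it lies in $H^1_\pm$. By Morera's theorem, $pf$ is entire. Since $f\in L^2(\Delta)$, \eqref{eq:test} excludes real poles of $f$. Thus $f=0$ by \eqref{eq:obs}. If $1/\Delta$ is locally integrable, then \eqref{eq:test} follows from the Schwarz inequality applied to $1/|\xi-x|$.

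(b) Let $f\in\cE_L$ and $f_\rho(z):=f(z/\rho)$ for $1<\rho\le2$. By the hypothesis and the continuity of $f$, the functions $f_\rho$ are bounded in $L^2(\Delta)$. By \eqref{eq:K} and Lemma \ref{lem:germ}, $f_\rho\in\cE_{L/\rho}\subset\cZ_L$. As $\rho\downarrow1$, they converge to $f$ pointwise, hence weakly. So $f\in\cZ_L$.
\end{proof}

\begin{exmp}
A finite sum of independent fBm's with arbitrary Hurst parameters $H_j\in(0,1)$ has $\Delta(\xi)=\sum_jC_j|\xi|^{1-2H_j}$. By Proposition \ref{prop:test}, \eqref{eq:err} and \eqref{eq:gen} hold for all $L$ and $T$.
\end{exmp}

\begin{exmp}\label{ex:OU}
Let $X(t)=Y(t)-Y(0)$, where $Y$ is the stationary solution of $dY=-Ydt+dW$. Then $g(t)=e^{-t}$ and $\Delta(\xi)=\xi^2/(1+\xi^2)$. Here $S=\emptyset$, but \eqref{eq:test} fails at $x=0$. So \eqref{eq:IPF} fails for every $L$.
\end{exmp}

\begin{exmp}
We show that $S$ may be nonempty even when $1/\Delta$ is locally bounded (compare the gaps in \cite{DM}). Let
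\[
1/F(z)=1-ze^{iz}\sin z=(e^{iz}\sin z)(\cot z-z-i).
\]
Each factor on the right maps the upper half-plane into a half-plane bounded by a line through $0$, so $F$ is outer. We have
\[
1/\Delta(\xi)=\sin^2\xi\,\{1+(\cot\xi-\xi)^2\}.
\]
Substituting $v=\cot\xi$, we find that the integrals of $\Delta$, $\Delta\sin^2\xi$ and $|F|$ over $(n\pi,(n+1)\pi)$ are $O(1)$, $O(n^{-2})$ and $O(|n|^{-1}\log|n|)$, respectively. Hence \eqref{eq:PND} holds, $F/(z+i)\in H^1_+$, and $f(z):=e^{-iz}\sin z$ belongs to $\cE_2$.

On $\R$ we have $\Im(e^{i\xi}F)=\Delta\sin\xi$, so $2i\bar f\Delta=e^{2i\xi}F-\bar F$. For $-2\le r<t\le0$, the functions $e_{r,t}e^{2i\xi}F\in H^1_+$ and $e_{r,t}\bar F\in H^1_-$ both have integral $0$. Thus $f\perp\cZ_2$ and $2\in S$. Since $\Delta$ is locally rigid, \eqref{eq:IPF} holds for all but countably many $L$, yet it fails for $L=2$.
\end{exmp}

\subsection{Abel summation}

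For $\eta>0$, let $X_\eta$ be the moving average of the same Brownian motion $W$ whose outer function is $F_\eta$. In the renewal case, this amounts to multiplying $U$ and $\Pi$ by $e^{-\eta t}$. Let $D_n^\eta$ and $V_n^\eta$ be the quantities of \S\ref{sec:4} for the process $X_\eta$ and the variable $X_\eta(T)$. In particular, $F$ is replaced by $F_\eta$ in \eqref{eq:Gamma}.

\begin{thm}\label{thm:abel}
Assume only \eqref{eq:PND}, and let $L,T>0$. If $L\notin S$, then
\[
P_{[-L,0]}X(T)=X(T)-\lim_{\eta\downarrow0}\sum_{n=0}^\infty V_n^\eta,\qquad
\sigma_T^2(L)=\lim_{\eta\downarrow0}\sum_{n=0}^\infty\int_0^\infty D_n^\eta(s)^2ds,
\]
the first limit being in $M$. If $L\in S$, then the left sides are the limits of the right sides for the length $L'$, as $L'\uparrow L$ with $L'\notin S$.
\end{thm}

\begin{proof}
Let $L\notin S$, and let $Q_\eta$ be the projection $Q$ for $X_\eta$. The function $|F_\eta|^2$ is continuous and positive on $\R$, hence locally rigid. By Lemma \ref{lem:local}, the range of $Q_\eta$ is
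\[
\left\{\int k\,dW:\ \hat k\in\bar F_\eta\,\cE_L(F_\eta)\right\}.
\]
We claim that $Q_\eta\to P_{[-L,0]}$ strongly as $\eta\downarrow0$.

Since $e_{r,t}\bar F_\eta\to e_{r,t}\bar F$ in $L^2(\R)$, each increment of $X_\eta$ converges to the corresponding increment of $X$. Increments of $X_\eta$ within $[-L,0]$ are fixed by $Q_\eta$. Hence $Q_\eta Y\to Y$ for $Y\in M_{[-L,0]}$.

Now let $Y\perp M_{[-L,0]}$. By Lemma \ref{lem:compact}, every weak limit point of $Q_\eta Y$ as $\eta\downarrow0$ has its transfer function in $\cE_L=\cZ_L$. Such a limit point is orthogonal to $Y$. So $\Vert Q_\eta Y\Vert^2=\langle Q_\eta Y,Y\rangle\to0$, which proves the claim.

Consequently $(1-Q_\eta)X_\eta(T)\to(1-P_{[-L,0]})X(T)$. Both formulas now follow from Proposition \ref{prop:alt}, applied to $X_\eta$. The last assertion follows from the left continuity of $P_{[-L,0]}$ and the countability of $S$.
\end{proof}

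\begin{exmp}
In Example \ref{ex:OU}, we have $F(z)=-iz/(1-iz)$ and $\Gamma=0$. So the series in \eqref{eq:err} reduces to $\int_0^Te^{-2s}ds$. For $\eta>0$, a residue calculation shows that the Hankel operator has rank one, with unit eigenvector $\sqrt{2\eta}\,e^{-\eta v}$ and eigenvalue $-e^{-\eta L}/(1+2\eta)$. Summing the geometric series and letting $\eta\downarrow0$ gives
\[
\sigma_T^2(L)=\int_0^Te^{-2s}ds+\frac{(1-e^{-T})^2}{L+2}.
\]
The second term, which the undamped series misses, comes from the conditional variance $1/(L+2)$ of $Y(0)$ given the observed increments.
\end{exmp}

\begin{thebibliography}{99}

\bibitem{AIK} V. V. Anh, A. Inoue and Y. Kasahara, \emph{Financial markets with memory II: Innovation processes and expected utility maximization}, Stoch. Anal. Appl. \textbf{23} (2005), 301--328.

\bibitem{Be} J. Bertoin, \emph{L\'evy Processes}, Cambridge Univ. Press, 1996.

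\bibitem{BJH} P. Bloomfield, N. P. Jewell and E. Hayashi, \emph{Characterizations of completely nondeterministic stochastic processes}, Pacific J. Math. \textbf{107} (1983), 307--317.

\bibitem{dB} L. de Branges, \emph{Hilbert Spaces of Entire Functions}, Prentice-Hall, 1968.

\bibitem{Dy} H. Dym, \emph{A problem in trigonometric approximation theory}, Illinois J. Math. \textbf{22} (1978), 402--403.

\bibitem{DM} H. Dym and H. P. McKean, Jr., \emph{Application of de Branges spaces of integral functions to the prediction of stationary Gaussian processes}, Illinois J. Math. \textbf{14} (1970), 299--343.

\bibitem{GN} G. Gripenberg and I. Norros, \emph{On the prediction of fractional Brownian motion}, J. Appl. Probab. \textbf{33} (1996), 400--410.

\bibitem{Ha} E. Hayashi, \emph{Prediction from part of the past of a stationary process}, Illinois J. Math. \textbf{27} (1983), 571--577.

\bibitem{IA0} A. Inoue and V. V. Anh, \emph{Prediction of fractional Brownian motion-type processes}, Stoch. Anal. Appl. \textbf{25} (2007), 641--666.

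\bibitem{IA} A. Inoue and V. V. Anh, \emph{Prediction of fractional processes with long-range dependence}, Hokkaido Math. J. \textbf{41} (2012), 157--183; arXiv:0708.3631.

\bibitem{IK} A. Inoue and Y. Kasahara, \emph{Explicit representation of finite predictor coefficients and its applications}, Ann. Statist. \textbf{34} (2006), 973--993.

\bibitem{IKP} A. Inoue, Y. Kasahara and M. Pourahmadi, \emph{The intersection of past and future for multivariate stationary processes}, Proc. Amer. Math. Soc. \textbf{144} (2016), 1779--1786.

\bibitem{Ka} V. V. Kapustin, \emph{Real functions in weighted Hardy spaces}, Zap. Nauchn. Sem. POMI \textbf{262} (1999), 138--146; English transl., J. Math. Sci. \textbf{110} (2002), 2986--2990.

\bibitem{LM} N. Levinson and H. P. McKean, Jr., \emph{Weighted trigonometrical approximation on $R^1$ with application to the germ field of a stationary Gaussian noise}, Acta Math. \textbf{112} (1964), 99--143.

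\bibitem{Po} M. Pourahmadi, \emph{Foundations of Time Series Analysis and Prediction Theory}, Wiley, 2001.

\bibitem{RR} M. Rosenblum and J. Rovnyak, \emph{Topics in Hardy Classes and Univalent Functions}, Birkh\"auser, 1994.

\bibitem{SSV} R. L. Schilling, R. Song and Z. Vondra\v cek, \emph{Bernstein Functions: Theory and Applications}, 2nd ed., de Gruyter, 2012.

\bibitem{Se} A. Seghier, \emph{Pr\'ediction d'un processus stationnaire du second ordre de covariance connue sur un intervalle fini}, Illinois J. Math. \textbf{22} (1978), 389--401.

\end{thebibliography}

\end{document}
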